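# Change-Point Inference in High-Dimensional Data via Reduction to Gaussian White Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most sharp results on high-dimensional change points assume independent $N(0,I_p)$ noise. We show that this assumption can be removed from all of them at once when the total change in the mean is small relative to the noise in one observation. Take any test, estimator or segmentation method with finitely many outcomes, run at any Gaussian noise level above one. There is a single procedure with the same output law, up to an explicit total variation error, under every noise distribution with covariance at most $I_p$ and bounded directional moments of some order $q>2$. For independent data the error depends on neither the sample size nor the dimension, although the Gaussian data themselves cannot be simulated. We also self-normalize an arbitrary Gaussian test. The resulting test has exact level control and keeps the Gaussian detection boundary, including its constant, under finite variance and an unknown noise level. Both results extend to nonlinear time series.

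## 1. Introduction

Let $Y_t=\mu_t+X_t$, $t=1,\dots,n$, be observations in $\mathbb R^p$ with centered noise. Change-point analysis asks for a test of
$$\mathcal H_0:\mu_1=\dots=\mu_n\qquad\text{against}\qquad \mathcal H_1:\text{the mean changes at unknown times } k_1<\dots<k_K,$$
and for estimates of $K$ and the $k_j$.

The high-dimensional literature has two branches. The first takes the $X_t$ to be i.i.d. $N(0,I_p)$ and obtains sharp answers. Examples are Wang and Samworth (2018), Enikeeva and Harchaoui (2019), the exact detection rate of Liu, Gao and Samworth (2021), and the optimal segmentation of Pilliat, Carpentier and Verzelen (2023).

The second branch lets the noise be unknown and treats one statistic at a time. Wang, Zhu, Volgushev and Shao (2022) combine the U-statistic of Chen and Qin (2010) with self-normalization (Shao and Zhang, 2010). They obtain a pivotal test for dense changes under cumulant conditions, and their simulations show how badly a Gaussian test can fail outside its model. Jirak (2015) and Bastian et al. (2026) study maximum-type statistics, and Wang, Zhou, Liu and Feng (2026) combine both types for sub-Gaussian time series. For independent heavy-tailed coordinates, Li et al. (2023) find the detection rate up to iterated logarithms, and obtain sub-Gaussian rates for changes away from the endpoints. Gaussian couplings cover many statistics at once but need a small dimension, for instance $p=o(n^{1/3})$ in Mies and Steland (2023).

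This leaves open which conclusions of the first branch remain attainable under the assumptions of the second. We give an answer that refers to no particular statistic or class of signals. Let $V(\mu)=\sum_{t<n}\|\mu_{t+1}-\mu_t\|$.

1. **Every Gaussian procedure transfers.** If $V(\mu)\le\varepsilon$, the output law of a Gaussian procedure with action set $A$ can be reproduced under unknown noise with error $C\varepsilon^{(q-2)/(q-1)}\log|A|$ (Theorem 3.2). Power functions, localization errors and coverage probabilities all carry over.
2. **Every Gaussian test can be self-normalized.** An explicit test needs no knowledge of the noise level, needs only two moments, and loses nothing in the detection boundary (Theorem 3.4).
3. **Both statements hold for nonlinear time series**, with the long-run covariance in place of the covariance (Section 4).

The condition $\varepsilon\to0$ allows signal energy up to $o(n)$. It covers the sparse detection boundary when $s\log p=o(n)$, and the dense one when $p\log\log n=o(n^2)$. Proposition 3.3 shows that neither this condition nor a restriction on $A$ can be dropped. Our results concern what is statistically possible. The procedure in Theorem 3.2 comes from a minimax argument, and we claim no efficient algorithm.

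Theorem 3.2 bounds a deficiency for finite decision problems in the sense of Le Cam (1964) and Torgersen (1991). Earlier reductions to a Gaussian model, such as Nussbaum (1996), Grama and Nussbaum (2002) and Lou, Bresler and Pananjady (2024), use the form of the likelihood. Our proof uses Lindeberg replacement, which Korada and Montanari (2011) and Krzakala, Xu and Zdeborová (2016) applied to mutual information. The order of replacement follows the tensorization argument for less noisy channels (Polyanskiy and Wu, 2017). We also borrow linear probing from hashing (Knuth, 1998) and a second-moment calculation from Poisson chaos (Last and Penrose, 2011). That heavy tails need not spoil Gaussian rates is familiar from mean estimation (Lugosi and Mendelson, 2019).

Section 2 defines the statistics and Section 3 gives the theory for independent data. Section 4 treats time series, Section 5 treats multiple change-point estimation, and Section 6 concludes. The main proofs are in Sections S1 and S2.

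**Notation.** We write $\|\cdot\|$ for the Euclidean norm of a vector or tensor, $\|\cdot\|_{\rm op}$ for the spectral norm, $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $\preceq$ for the semidefinite order. The letters $Z,Z'$ denote independent standard Gaussian arrays of the appropriate size. Throughout, $n\ge2$ and $\mathcal M(\varepsilon)=\{\mu:V(\mu)\le\varepsilon\}$. The baseline $\mu_1$ is unrestricted.

## 2. Test statistics for high-dimensional independent data

### 2.1. The Gaussian benchmark

Fix $\sigma>1$. The benchmark is the observation $\mu+\sigma Z$. A *procedure* is a measurable map $g$ from $(\mathbb R^p)^n$ to probability vectors on a finite set $A$ with $|A|\ge2$. Thus $Eg(Y)$ is the law of its output. A test is identified with its rejection probability.

We require procedures to be unchanged when one vector is added to all observations. This costs nothing in the Gaussian model. For any $g$, the procedure $y\mapsto Eg((y_t-\bar y+\sigma Z_0/\sqrt n)_t)$ is invariant, and its output law is that of $g$ at the centered path.

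### 2.2. A self-normalized version of a Gaussian test

Put
$$\eta=\min\Big\{\frac1{16},\frac{1-1/\sigma}{8}\Big\},\quad G=\lceil 1/\eta\rceil,\quad \lambda=\frac n{G-1},\quad T=\frac{(1-\eta)n}G,\quad N_0=\Big\lfloor\frac{(1-\eta/2)n}G\Big\rfloor .$$
Let $H=\{c\in(\mathbb R^p)^n:\sum_tc_t=0\}$, and let $\theta=(\mu_t-\bar\mu)_t\in H$ be the centered path.

**Step 1: Form random contrasts.** Draw i.i.d. uniform *labels* $\ell_1,\dots,\ell_{GN_0}$ from $\{1,\dots,n\}$. Let the *position* $t_i$ be the first index among $\ell_i,\ell_i+1,\dots$ (mod $n$) that has not been used before, and set $y_i=Y_{t_i}$. Split the draws into consecutive groups $I_1,\dots,I_{N_0}$ of size $G$, with averages $\bar y_j$. Define $W_j\in H$ by
$$(W_j)_t=\lambda\sum_{i\in I_j}\mathbf 1\{\ell_i=t\}\,(y_i-\bar y_j).\tag{2.1}$$
Centering removes the baseline. Using $t_i$ in place of $\ell_i$ supplies fresh noise and barely changes the mean. Each $W_j$ is therefore a nearly unbiased estimate of the whole path $\theta$.

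**Step 2: Form a U-statistic of all orders.** Let $N\sim\text{Poisson}(T)$ be independent of everything else. For a smooth function $f$ on $H$, define
$$U(f)=\sum_{k\ge0}T^{-k}\sum_{1\le j_1<\dots<j_k\le N}\nabla^kf(0)[W_{j_1},\dots,W_{j_k}].$$
For $f(\theta)=\|\theta\|^2$ this is $T^{-2}\sum_{i\ne j}\langle W_i,W_j\rangle$, a statistic of Chen–Qin type. Given a test $g$, we use its rescaled power function
$$f_g(\theta)=Eg(r\theta+\sigma Z),\qquad r=\sqrt\sigma .$$

**Step 3: Self-normalize.** For $k\in\mathbb Z$, compute the $W_j$ from $Y/r^k$ and put
$$\varphi_k(Y)=P\big(N\le N_0,\ U(f_g)>1/2\mid Y\big),\qquad \Psi_j=\sup_{k\ge j}\varphi_k .$$
Let $\bar\Psi_j$ be the average of $\Psi_j$ over the $n!$ orderings of the sample. For $\alpha\in(0,1)$ the test is
$$\psi=\sup\{\Psi_j:\ j\in\mathbb Z,\ \bar\Psi_j\le\alpha\},\qquad\sup\emptyset=0.\tag{2.2}$$
It lowers the presumed noise level for as long as the permuted data rarely cause a rejection.

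## 3. Theoretical properties

**Assumption 3.1.** The $X_t$ are independent and centered, and for some $q>2$ and $M\ge1$:

- A.1. $\operatorname{Cov}(X_t)\preceq I_p$ for all $t$.
- A.2. $\|u^TX_t\|_q\le M$ for all $t$ and all unit vectors $u$.

**Remark (Discussion of assumptions).** The noise laws are unknown and may vary with $t$. They may be discrete, asymmetric or singular. Nothing further is assumed about dependence between coordinates, and $\|X_t\|$ need not concentrate. A known bound $\Sigma_0\succ0$ can replace $I_p$ by passing to $\Sigma_0^{-1/2}Y_t$.

### 3.1. Reduction to Gaussian white noise

Let $\gamma=(q-2)/(q-1)$.

**Theorem 3.2.** There is $C=C(q,M,\sigma)$ with the following property. For all $n,p,\varepsilon$ and every procedure $g$ with action set $A$, there is a procedure $\hat g$ such that
$$\operatorname{TV}\big(E\hat g(\mu+X),\ Eg(\mu+\sigma Z)\big)\le C\varepsilon^{\gamma}\log|A|\tag{3.1}$$
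simultaneously for all $\mu\in\mathcal M(\varepsilon)$ and all noise laws satisfying Assumption 3.1.

Thus $\hat g$ is asymptotically pivotal under the null and under every alternative in $\mathcal M(\varepsilon)$. If $\varepsilon_n^\gamma\log|A_n|\to0$, the error still vanishes when $\sigma=\sigma_n\downarrow1$ slowly enough. Sharp constants therefore transfer.

**Proposition 3.3.**

(a) For all $n,p,\varepsilon$ there is a test $g$ such that, for every $\hat g$, the worst-case error in (3.1) is at least $c\min(\varepsilon,1)$. Here $c=c(q,\sigma)>0$.

(b) Let $n$ be even, $p=n^2$ and $\varepsilon=n^{-1/4}$. Let $s_t=1$ for $t\le n/2$ and $s_t=-1$ otherwise. Take any randomized maps from the data to $\mathbb R^p$. The worst-case total variation distance between their output and the Gaussian CUSUM vector $n^{-1/2}\sum_ts_t(\mu_t+\sigma Z_t)$ tends to one.

By Theorem 3.2 and part (a), all tests transfer with vanishing error **if and only if** $\varepsilon\to0$. Part (b) shows that Theorem 3.2 cannot be obtained by first converting the data into Gaussian data.

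### 3.2. Properties of the self-normalized test

For a test $g$, write
$$\alpha_g=Eg(\sigma Z),\qquad\beta_g(\nu)=\sup_{1\le x\le\sigma}E[1-g(x\nu+\sigma Z)].$$

**Theorem 3.4.** Let $\psi$ be the test (2.2).

1. If $Y_1,\dots,Y_n$ are exchangeable, then $E\psi\le\alpha$.
2. If the $X_t$ are independent and centered with $\operatorname{Cov}(X_t)\preceq\varsigma^2I_p$ for some $\varsigma>0$, then
$$1-E\psi\le C\Big\{\frac{\alpha_g}\alpha+\beta_g(\mu/\varsigma)+\frac{V(\mu)^2}{\varsigma^2}+\frac1n\Big\},\qquad C=C(\sigma).$$

The test does not depend on $\varsigma$. Large jumps are covered by applying the bound with a larger $\varsigma$.

As an application, consider one jump $\delta$ at time $k$, with at most $s$ nonzero coordinates and energy $\mathcal E=k(n-k)\|\delta\|^2/n$. With $l_n=\log\log(8n)$, let
$$\rho_s^2=\begin{cases}\sqrt{p\,l_n},& s\ge\sqrt{p\,l_n},\\ \max\{s\log(ep\,l_n/s^2),\ l_n\},& s<\sqrt{p\,l_n}.\end{cases}$$
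For $N(0,I_p)$ noise, Liu, Gao and Samworth (2021, Theorems 1, 4 and 5 of the arXiv version) prove the following. The minimax rate for $\mathcal E$ is $\rho_s^2$. One test, not depending on $s$, has any prescribed errors once $\mathcal E\ge C_0\rho_s^2$, where $C_0$ depends only on those errors. If $s=p$ and $p/l_n\to\infty$, the errors can tend to zero at $\mathcal E\ge\xi\sqrt{p\,l_n}$ when $\xi>2$, and cannot when $\xi<2$.

**Corollary 3.5.** Let the noise be i.i.d. with an arbitrary unknown covariance $\Sigma$.

(a) For $\alpha,\beta\in(0,1)$ there are $C=C(\alpha,\beta)$ and a level-$\alpha$ test, not depending on $s$, with power at least $1-\beta$ whenever $\delta\neq0$, $\mathcal E\ge C\|\Sigma\|_{\rm op}\rho_s^2$ and $\min(k,n-k)\ge C\rho_s^2$.

(b) Let $\xi>2$ and $p/l_n\to\infty$. There are level-$\alpha$ tests whose power tends to one whenever $\delta\neq0$, $\mathcal E\ge\xi\|\Sigma\|_{\rm op}\sqrt{p\,l_n}$ and $\min(k,n-k)/\sqrt{p\,l_n}\to\infty$.

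**Remark (Comparison with earlier work).** The corollary gives the exact Gaussian rate and the dense constant with only two moments and dependent coordinates. Some distance from the endpoints is necessary, by the lower bounds of Li et al. (2023). Their spacing condition is weaker than ours. The dense rate of Wang et al. (2022) involves the Frobenius norm of $\Sigma$, which can be smaller than $\sqrt p\,\|\Sigma\|_{\rm op}$.

## 4. Extension to high-dimensional time series

Let $X_t=F(e_t,e_{t-1},\dots)$ be centered, with i.i.d. innovations $e_t$. Let $X_k'$ be $X_k$ with $e_0$ replaced by an independent copy (Wu, 2005).

**Assumption 4.1.** For some $q\ge2$, $M\ge1$ and $\varrho\in(0,1)$:

- B.1. $\|u^T(X_k-X_k')\|_q\le M\varrho^k$ for all $k\ge0$ and all unit vectors $u$.
- B.2. The long-run covariance $\Gamma=\sum_{k\in\mathbb Z}\operatorname{Cov}(X_0,X_k)$ satisfies $\Gamma\preceq I_p$.

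Constants in this section depend only on $q,M,\varrho,\sigma$.

**Theorem 4.2.** Let $q>2$. Theorem 3.2 holds under Assumption 4.1, with the right side of (3.1) replaced by
$$C\{\varepsilon^2\log(np)\}^{\gamma/2}\log|A|+1/n .$$

**Theorem 4.3.** Let $g$ be a test, $\Lambda\ge1$ and $L_n=\log(np\Lambda)$. There is a test $\psi$ with the following property. Suppose $X/\varsigma_0$ satisfies Assumption 4.1 with $q=2$ for some unknown $\varsigma_0\in[1/\Lambda,\Lambda]$. Then $E\psi\le\alpha+1/n$ under $\mathcal H_0$, and for all $\mu$ and all $\varsigma\ge\varsigma_0$,
$$1-E\psi\le C\Big\{\frac{\alpha_g}\alpha+\beta_g(\mu/\varsigma)+\frac{\sqrt{L_n}\,V(\mu)}\varsigma+\frac{L_n}n\Big\}.$$

Both procedures are applied to block sums separated by gaps of logarithmic length. The gaps play the role of the trimming in Wang et al. (2022). They enter only the error terms, so no fixed fraction of the efficiency has to be given up.

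## 5. Multiple change-point estimation

Let $\Theta\subset\mathcal M(\varepsilon)$ be any class of paths, and take any loss on $\Theta\times A$ with values in $[0,1]$. Assume that both are invariant under a change of baseline. Let $R_G(\sigma)$ be the minimax risk in the Gaussian model. Let $R$ be the minimax risk when the noise also ranges over Assumption 4.1, with $q>2$ and $M$ large enough to include Gaussian white noise. Theorem 4.2 immediately gives the following.

**Corollary 5.1.** $\ R_G(1)\le R\le R_G(\sigma)+C\{\varepsilon^2\log(np)\}^{\gamma/2}\log|A|+1/n.$

A segmentation with at most $K$ change points has at most $(n+1)^K$ possible values. A list of at most $K$ confidence intervals has at most $(n+1)^{2K}$. Hence every such Gaussian method transfers, with its entire output law, provided that
$$K\log n\,\{\varepsilon^2\log(np)\}^{\gamma/2}\to0.\tag{5.1}$$
This includes methods built on wild binary segmentation (Fryzlewicz, 2014).

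For example, let the $j$th jump have size $\Delta_j$, sparsity $s_j$, and distance $r_j$ to the nearest other change point or endpoint. Call the interval between the midpoints of its two adjacent segments its *cell*. In the Gaussian model, Pilliat, Carpentier and Verzelen (2023) give an estimator with two guarantees that hold with probability at least $1-\alpha$:

- every estimate lies in a cell, and no cell contains two estimates;
- a cell contains an estimate whenever
$$r_j\Delta_j^2\ge C_\alpha\sigma^2\Big\{s_j\log\Big(1+\frac{\sqrt{p\log(n/r_j)}}{s_j}\Big)+\log\frac n{r_j}\Big\}.$$

**Corollary 5.2.** Suppose Assumption 4.1 holds with $q>2$, there are at most $K$ changes, $\sum_j\Delta_j\le\varepsilon$, and (5.1) holds. Then some estimator has both guarantees with probability at least $1-\alpha-o(1)$.

*Proof.* Make the Gaussian estimator return the empty set when it finds more than $K$ points. This does not affect its success event. Now apply Theorem 4.2. ∎

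## 6. Summary and conclusion

For small changes, Gaussian white noise is asymptotically least favourable in every change-point problem with a moderately sized action set. This holds among all weakly dependent noises with a given bound on the long-run covariance and slightly more than two moments. For consistent detection, that bound need not be known.

Three questions remain. The first is whether an efficient Gaussian algorithm always has an efficient counterpart. The second is the optimal trade-off between $\varepsilon$ and $|A|$. The third is whether the whole power function, and not only the detection boundary, can be retained when the noise level is unknown.

## S1. Proofs for high-dimensional independent data

We use two elementary bounds. If $Z$ is independent of $(\xi,\xi')$, then
$$\operatorname{TV}(\xi+aZ,\ \xi'+aZ)\le E\|\xi-\xi'\|/(2a).\tag{S.1}$$
If $N$ is Poisson or binomial with mean $T$, Bernstein's inequality gives
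$$P(N>N_0)\le\exp\{-\eta^2n/(8G)\}.\tag{S.2}$$
Note also that $\lambda/T\le(1-\eta)^{-2}$. For $c\in H$ put $\|c\|_*=\max_t\|c_t\|$, so that $\|\theta\|_*\le V(\mu)$.

### S1.1. Properties of the random contrasts

**Lemma S1.** Let $W$ be formed as in (2.1) from i.i.d. uniform labels $\ell_1,\dots,\ell_G$, independent of a σ-field $\mathcal G$, and from values $y_i=m_i+\xi_i$. Suppose that, given some σ-field containing $\mathcal G$, the labels and the $m_i$, the $\xi_i$ are independent and centered with covariance $\preceq vI_p$. Suppose also that $\|m_i-\bar\mu\|\le\varepsilon$ and $G\varepsilon^2\le\eta$. Then for $c\in H$:

(i) $E[\langle c,W\rangle^2\mid\mathcal G]\le\lambda(v+\eta)\|c\|^2$.

(ii) If the $\xi_i$ conditionally satisfy A.2 with constant $M'$, then $E[|\langle c,W\rangle|^q\mid\mathcal G]\le K_0\lambda^{q-1}\|c\|_*^{q-2}\|c\|^2$, where $K_0=K_0(q,M',\eta)$.

(iii) If $m_i=\mu_{\ell_i}$, then $E[W\mid\mathcal G]=\theta$.

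*Proof.* Let $\bar c=G^{-1}\sum_ic_{\ell_i}$ and $S=\sum_i\|c_{\ell_i}-\bar c\|^2$. Then
$$\langle c,W\rangle=\lambda\sum_i\langle c_{\ell_i}-\bar c,\ m_i-\bar\mu+\xi_i\rangle.$$
Unbiasedness of the sample covariance gives (iii), and also $ES=(G-1)\|c\|^2/n=\|c\|^2/\lambda$.

Conditionally on the larger σ-field, the sum has mean at most $\sqrt{\eta S}$ in absolute value and variance at most $vS$. This gives (i). By the Marcinkiewicz–Zygmund inequality, its conditional $L^q$ norm is at most $(C_qM'+1)\sqrt S$. Since $S\le G\|c\|_*^2$, (ii) follows. ∎

**Lemma S2.** Let $R_j=\sum_{i\in I_j}\|\mu_{t_i}-\mu_{\ell_i}\|^2$. Then $E\sum_{j\le N_0}R_j\le C(\eta)V(\mu)^2$.

*Proof.* Call a maximal arc of used indices a cluster. A label, its position and all indices between them lie in one cluster. A cluster of length $k$ therefore contains exactly $k$ labels. A fixed arc of length $k$ receives a binomial number of labels with mean at most $(1-\eta/2)k$, so it is a cluster with probability at most $e^{-\eta^2k/8}$.

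For an edge $e$ of the cycle, let $d_e$ be the norm of the increment of $\mu$ across $e$. Let $L_e$ be the length of the cluster containing $e$, or zero if there is none. Since $\sum_ed_e\le2V(\mu)$,
$$\sum_jR_j\le\sum_{\text{clusters }I}|I|\Big(\sum_{e\subset I}d_e\Big)^2\le2V(\mu)\sum_ed_eL_e .$$
Finally, $EL_e\le\sum_kk^2e^{-\eta^2k/8}$. ∎

### S1.2. A one-sided replacement lemma

**Lemma S3.** Let $\omega$ be a random element of a finite set. Let $\theta=\theta(\omega)\in H$ satisfy $\|\theta\|_*\le\varepsilon$, and let $u_a=u_a(\omega)\in[0,1]$ be the utility of action $a\in A$. Suppose that, given $\omega$ and its predecessors, each of $W_1,W_2,\dots$ has mean $\theta$ and satisfies
$$E\langle c,W\rangle^2\le s^2\|c\|^2,\qquad E|\langle c,W\rangle|^q\le K_0s^{2(q-1)}\|c\|_*^{q-2}\|c\|^2\qquad(c\in H).$$
Put $\rho=(1-4\eta)/s^2$. Let $N=D_1+\dots+D_m$ for i.i.d. Bernoulli$(T/m)$ coins independent of everything else.

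For $m$ large, the best expected utility based on the coins and $W_1,\dots,W_N$ is at least the best expected utility based on $\theta+Z/\sqrt{\rho T}$, minus $C(q,K_0,\eta)\,\varepsilon^\gamma\log|A|$. Here $Z$ is standard Gaussian in $H$.

*Proof.* Define $\kappa$ by
$$K_0(2\kappa/\eta)^{q-1}\varepsilon^{q-2}=\eta,\tag{S.3}$$
so that $1/\kappa=C\varepsilon^\gamma$. Let $\Phi(x)=\kappa^{-1}\log\sum_ae^{\kappa x_a}$. For a σ-field $\mathcal F$, put $\mathcal V(\mathcal F)=E\Phi(E[u\mid\mathcal F])$. This exceeds the best expected utility based on $\mathcal F$ by an amount between $0$ and $\kappa^{-1}\log|A|$.

Let $h=T/m$ and $\xi_i=\rho h\theta+\sqrt{\rho h}\,Z_i$, with independent standard Gaussian $Z_i\in H$. Let $\mathcal F_i$ be generated by the first $i$ coins, the first $D_1+\dots+D_i$ of the $W_j$, and $\xi_{i+1},\dots,\xi_m$. The $\mathcal F_0$-measurable vector $\sum_i\xi_i/(\rho T)$ is the Gaussian observation in the statement. It therefore suffices to show, uniformly in $i$, that
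$$\mathcal V(\mathcal F_i)\ge\mathcal V(\mathcal F_{i-1})-O(h^{3/2}).\tag{S.4}$$
The implied constant may depend on everything except $m$ and $i$.

Let $\mathcal F$ be generated by the variables defining $\mathcal F_{i-1}$ other than $\xi_i$, and let $W$ be the next unused term. Then $\mathcal F_{i-1}=\mathcal F\vee\sigma(\xi_i)$ and $\mathcal F_i=\mathcal F\vee\sigma(D_i,D_iW)$. For the rest of the proof, expectations are conditional on $\mathcal F$. Define
$$\bar u=Eu,\quad w=\nabla\Phi(\bar u),\quad \tilde u_a=u_a-\bar u_a-\sum_bw_b(u_b-\bar u_b),\quad c_a=\kappa E[\tilde u_a\theta],\quad Q=\sum_aw_a\|c_a\|^2 .$$
Then $w$ is a probability vector, $|\tilde u_a|\le2$ and $\|c_a\|_*\le2\kappa\varepsilon$.

*The gain from a Gaussian increment.* Observing $\xi_i$ tilts the posterior by $\exp(\langle\theta,\xi_i\rangle-\rho h\|\theta\|^2/2)$. Since $\theta$ is bounded, $\bar u_a$ changes by
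$$\Delta_a=\sqrt{\rho h}\,\langle\operatorname{Cov}(u_a,\theta),Z_i\rangle+O\big(h(1+\|Z_i\|^2)\big),$$
uniformly over posteriors. Moreover $E\Delta=0$. The Hessian form of $\Phi$ at $\bar u$ is $\kappa$ times the variance under $w$, and the third derivatives of $\Phi$ are bounded. Hence
$$E\Phi(\bar u+\Delta)-\Phi(\bar u)=\frac{h\rho Q}{2\kappa}+O(h^{3/2}).\tag{S.5}$$

*The gain from $W$.* Now let $\Delta_a=E[u_a\mid W]-\bar u_a$, and put
$$\chi_a=\rho\langle c_a,W\rangle\,\mathbf 1\{\rho|\langle c_a,W\rangle|\le\eta\},\qquad\zeta_a=\chi_a-\sum_bw_b\chi_b .$$
Since $|\zeta_a|\le2\eta$, the numbers $w_a(1+\zeta_a)$ form a probability vector. Jensen's inequality with these weights gives
$$\kappa\{\Phi(\bar u+\Delta)-\Phi(\bar u)\}=\log\sum_aw_ae^{\kappa\Delta_a}\ge\sum_aw_a(1+\zeta_a)\{\kappa\Delta_a-\log(1+\zeta_a)\}.$$
We bound the expectations of the two parts of the right side.

Since $E\Delta_a=0$, the first part has expectation $\kappa\sum_aw_aE[\chi_a\tilde u_a]$. Without the truncation this would equal $\rho Q$, because $\kappa E[\tilde u_aW]=c_a$. By (S.3) and $\rho s^2\le1$, truncation changes $\kappa E[\chi_a\tilde u_a]$ by at most
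$$2\kappa\,\eta^{1-q}\rho^qE|\langle c_a,W\rangle|^q\le\eta\rho\|c_a\|^2 .$$
So the first part contributes at least $(1-\eta)\rho Q$.

For the second part, use $(1+\zeta)\log(1+\zeta)\le\zeta+\zeta^2/\{2(1-2\eta)\}$ for $|\zeta|\le2\eta$. Also $E\sum_aw_a\zeta_a^2\le\rho^2s^2Q=(1-4\eta)\rho Q$. So this part subtracts at most $(1/2-\eta)\rho Q$.

The gain from observing $W$ is therefore at least $\rho Q/(2\kappa)$. It is observed with probability $h$, and comparison with (S.5) proves (S.4). ∎

### S1.3. Proof of Theorem 3.2

We may assume $G\varepsilon^2\le\eta$, since otherwise the bound is trivial for large $C$. If $n\le\varepsilon^{-2(1-\gamma)}$, then $\|\theta\|\le\varepsilon^\gamma$, and the constant procedure $Eg(\sigma Z)$ works by (S.1). Otherwise the right side of (S.2) is at most $C\varepsilon^\gamma$, and we assume this from now on.

Let $Y'=Y+\sqrt\eta\,Z'$. Under every mean path and noise law, the projection of $Y'$ on $H$ has a Lebesgue density. The procedures $\phi$ based on this projection form a convex, weak\*-compact subset of $L^\infty(H)^A$. For $\omega=(\mu,P,B)$, where $P$ is a noise law and $B\subset A$, define
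$$\mathcal L(\phi,\omega)=\sum_{a\in B}\{Eg_a(\mu+\sigma Z)-E\phi_a(Y')\}.$$
This is affine and weak\*-continuous in $\phi$. Its supremum over $\omega$ is the worst-case error of $\hat g(y)=E\phi(y+\sqrt\eta\,Z')$.

By the minimax theorem (Fan, 1953), it suffices to fix a finitely supported prior on $\omega$ and find $\phi$ whose average $\mathcal L$ is at most $C\varepsilon^\gamma\log|A|$. Take $u_a=\mathbf 1\{a\in B\}$.

Form *ideal* contrasts $W_j$, $j\le N_0$, from the values
$$y_i=\mu_{\ell_i}+X_{t_i}+\sqrt\eta\,Z'_{t_i},$$
and set $W_j=\theta$ for $j>N_0$. The positions are distinct and depend only on the labels. Lemma S1 thus gives the hypotheses of Lemma S3 with $s^2=\lambda(1+2\eta)$. For $j>N_0$ they follow by Jensen's inequality. Furthermore,
$$\rho T\ge\frac{(1-4\eta)(1-\eta)^2}{1+2\eta}\ge1-8\eta\ge\sigma^{-2}.$$
By adding noise and using invariance, $g(\mu+\sigma Z)$ can be run from $\theta+Z/\sqrt{\rho T}$. Lemma S3 yields a rule based on the ideal contrasts whose utility is at least that of $g$ minus $C\varepsilon^\gamma\log|A|$.

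Apply this rule to the actual contrasts of $Y'$, with an arbitrary output if $N>N_0$. These contrasts depend only on the projection of $Y'$ on $H$. By (S.1) and Lemma S2, replacing ideal values by actual ones costs at most $C\varepsilon$. The event $N>N_0$ costs at most $C\varepsilon^\gamma$. ∎

### S1.4. Proof of Theorem 3.4

The function $f_g$ is entire. Since $\sigma=r^2$, Bessel's inequality for Hermite polynomials gives
$$\sum_{k\ge0}\frac{r^{2k}}{k!}\|\nabla^kf_g(\theta)\|^2\le E[g(r\theta+\sigma Z)^2]\le f_g(\theta).\tag{S.6}$$
The same holds for the test $1-g$.

**Lemma S4.** Let $f$ be entire with $\|\nabla^kf(0)\|^2\le k!\,r^{-2k}$ for all $k$. Let $\vartheta<r^2$ and
$$\mathcal Q(z,v)=z^2+2z\langle\theta,v\rangle/T+\vartheta\|v\|^2/T.$$
Suppose $(W_j)$ is adapted to $(\mathcal G_j)$, the $a_j$ are predictable, and for all $z\in\mathbb R$ and $v\in H$,
$$E[(z+\langle W_j,v\rangle/T)^2\mid\mathcal G_{j-1}]\le e^{a_j}\mathcal Q(z,v).$$
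Then, for an independent $N\sim\text{Poisson}(T)$,
$$E\big[U(f)^2e^{-\sum_{j\le N}a_j}\big]\le\sum_{k\ge0}\frac{\vartheta^k}{k!}\|\nabla^kf(\theta)\|^2 .$$

*Proof.* Let $\mathcal A=\theta\cdot\nabla_x+\theta\cdot\nabla_y+\vartheta\,\nabla_x\cdot\nabla_y$. Let $Q_m(f)$ be the value of $(1+\mathcal A/T)^m[f(x)f(y)]$ at $x=y=0$.

The form $\mathcal Q$ is nonnegative, so it is a sum of squares of linear forms. By induction, $Q_m(f)=\sum_L(Lf)(0)^2$ for a finite family of constant-coefficient differential operators $L$, and
$$Q_{m+1}(f)=\sum_L\mathcal Q\big((Lf)(0),(\nabla Lf)(0)\big).$$
Put $f_0=f$ and $f_j=(1+\langle W_j,\nabla\rangle/T)f_{j-1}$, so that $U(f)=f_N(0)$. The hypothesis gives $E[e^{-a_j}Q_m(f_j)\mid\mathcal G_{j-1}]\le Q_{m+1}(f_{j-1})$. Iterating, the expectation in the lemma, given $N=m$, is at most $Q_m(f)$.

The Poisson average of $(1+\mathcal A/T)^m$ is $e^{\mathcal A}$. By Taylor's formula, $e^{\mathcal A}[f(x)f(y)]$ at the origin equals the stated series.

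To justify these rearrangements, choose $d>0$ with $(1+d)\vartheta<r^2$. Since $(i+k)!\le i!\,k!\,(1+1/d)^i(1+d)^k$,
$$\sum_{i,j,k}\frac{\|\theta\|^{i+j}\vartheta^k}{i!\,j!\,k!}\,\|\nabla^{i+k}f(0)\|\,\|\nabla^{j+k}f(0)\|<\infty.\qquad∎$$

*Level.* The set $\{j:\bar\Psi_j\le\alpha\}$ does not depend on the order of the sample, and $\Psi_j$ is monotone in $j$. By monotone convergence, the permutation average of $\psi$ is at most $\alpha$. This proves part 1.

*Power.* Choose $j_0$ with $\varsigma\le r^{j_0}<r\varsigma$. Since $\psi\ge\varphi_{j_0}\mathbf 1\{\bar\Psi_{j_0}\le\alpha\}$, Markov's inequality gives
$$1-E\psi\le(1-E\varphi_{j_0})+\alpha^{-1}\sum_{k\ge j_0}E\varphi_k(Y^\pi),\tag{S.7}$$
where $Y^\pi$ is a uniformly permuted sample. Put $\varepsilon=V(\mu)/\varsigma$ and $\beta=\beta_g(\mu/\varsigma)$. We may assume $G\varepsilon^2\le\eta$ and $\alpha_g\le1/4$.

Now divide the data by $r^{j_0}$, and let $\mu$ and $\theta$ refer to the rescaled data. Then $\operatorname{Cov}(X_t)\preceq I_p$, $V(\mu)\le\varepsilon$ and $1-f_g(\theta)\le\beta$.

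*The first term of (S.7).* Set $W_j=\theta$ for $j>N_0$, and let $\mathcal G_j$ be generated by the labels and values of the first $j$ groups. Write $E[W_j\mid\mathcal G_{j-1}]=\theta+b_j$. For $j\le N_0$, in the notation of Lemma S1,
$$\langle c,b_j\rangle=\lambda E\Big[\sum_{i\in I_j}\langle c_{\ell_i}-\bar c,\ \mu_{t_i}-\mu_{\ell_i}\rangle\Bigm|\mathcal G_{j-1}\Big].$$
The Cauchy–Schwarz inequality and $ES=\|c\|^2/\lambda$ give $\|b_j\|^2\le\lambda E[R_j\mid\mathcal G_{j-1}]$.

Take $\vartheta=1+5\eta$. Then $\lambda(1+\eta)/T+\eta\le\vartheta<r^2$. Lemma S1(i) and $2z\langle b_j,v\rangle\le z^2\|b_j\|^2/\eta+\eta\|v\|^2$ yield
$$E[(z+\langle W_j,v\rangle/T)^2\mid\mathcal G_{j-1}]\le\mathcal Q(z,v)+z^2\|b_j\|^2/(\eta T).$$
Since $\|\theta\|^2/T\le G\varepsilon^2/(1-\eta)\le1/2$, minimizing over $v$ shows that $z^2\le2\mathcal Q(z,v)$. So Lemma S4 applies with $a_j=2\|b_j\|^2/(\eta T)$. By Lemma S2, $E\sum_ja_j\le C\varepsilon^2$.

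Apply Lemma S4 to $f=1-f_g$, for which $U(f)=1-U(f_g)$. By (S.6),
$$P(U(f_g)\le1/2)\le4e\beta+P\Big(\sum_ja_j>1\Big)\le4e\beta+C\varepsilon^2.$$
With (S.2), this gives $1-E\varphi_{j_0}\le C(\beta+\varepsilon^2+1/n)$.

*The second term of (S.7).* For permuted data, the original indices $\pi(t_i)$ form a sample without replacement that is independent of the labels. Include these indices in $\mathcal G_j$, and set $W_j=0$ for $j>N_0$. The labels of group $j$ are independent of $\mathcal G_{j-1}$ and of the values in that group, jointly. Hence (2.1) gives $E[W_j\mid\mathcal G_{j-1}]=0$.

At scale $r^k$, put $x=r^{j_0-k}$. By Lemma S1(i), Lemma S4 applies with $\theta=0$, $a_j=0$ and $\vartheta=(1+5\eta)x^2$. Taking $f=f_g-\alpha_g$ and using (S.6), we obtain
$$E(U(f_g)-\alpha_g)^2\le x^2\alpha_g .$$
Thus $E\varphi_k(Y^\pi)\le16\,r^{-2(k-j_0)}\alpha_g$. Summing over $k\ge j_0$ completes the proof. ∎

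### S1.5. Proof of Corollary 3.5

Let $g_0$ be the test of Liu, Gao and Samworth, with small errors at energy at least $\mathcal E_0$, and let $g(y)=g_0(y/\sigma)$. For (a), take $\sigma=2$ and $\mathcal E_0=C_0\rho_s^2$. For (b), take $\sigma>1$ with $\xi/\sigma^2>2$, and $\mathcal E_0=\xi\sigma^{-2}\sqrt{p\,l_n}$.

Apply Theorem 3.4 with $\varsigma^2=\mathcal E/(\sigma^2\mathcal E_0)\ge\|\Sigma\|_{\rm op}$. Then $\alpha_g$ and $\beta_g(\mu/\varsigma)$ are bounded by the errors of $g_0$, and
$$V(\mu)^2/\varsigma^2\le2\sigma^2\mathcal E_0/\min(k,n-k).$$
The spacing condition makes this term small. It also makes $1/n$ small, since $\rho_s^2\ge1$. ∎

### S1.6. Proof of Proposition 3.3

(a) Since $\mathcal M(\varepsilon)$ increases with $\varepsilon$, it suffices to treat small $\varepsilon$. Let $\mu^\pm$ vanish except for the entry $\mu^\pm_{n,1}=\pm\varepsilon$, and let $g=\mathbf 1\{y_{n,1}>y_{1,1}\}$. Its Gaussian rejection probabilities under $\mu^+$ and $\mu^-$ differ by at least $c\varepsilon$.

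Put $x=(2\varepsilon)^{q/(q-1)}$. Let the data vanish, except that $Y_{n,1}=\pm\varepsilon/x$ with probability $x$. The noise has $L^q$ norm at most $2\varepsilon x^{1/q-1}=1$, so Assumption 3.1 holds. The two data laws are within $x=o(\varepsilon)$ in total variation. Any $\hat g$ thus errs by at least $(c\varepsilon-x)/2$ under one of them.

(b) Let $E_0=\sqrt n/8$. Draw $\nu\sim N(0,E_0I_p/p)$ and set $\mu_t=s_t\nu/\sqrt n$. Then $\mu\in\mathcal M(\varepsilon)$ with probability tending to one.

Independently draw $x_1,\dots,x_D$ from $N(0,a^2I_p)$, where $D=\lceil p^q\rceil$. Let the $X_t$ be i.i.d. uniform on $\{\pm x_i\}$. Chevet's inequality and Gaussian concentration give, with probability tending to one,
$$\sup_{\|u\|=1}\Big(D^{-1}\sum_i|u^Tx_i|^q\Big)^{1/q}\le C_qa.$$
Assumption 3.1 then holds if $a=1/C_q$.

Consider the following event for a vector $y\in\mathbb R^p$:
$$\langle y,\nu\rangle\ge E_0/2,\qquad\|y\|^2\le2\sigma^2p,\qquad\max_i|\langle y,x_i\rangle|\le\sqrt p\log p.\tag{S.8}$$
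If $y\sim N(\nu,\sigma^2I_p)$, which is the target law, its probability averaged over $(\nu,x)$ tends to one.

Now let $y$ be computed from the data, and put $S=n^{-1/2}\sum_ts_tY_t$. On (S.8), provided that $\|\nu\|^2\le2E_0$,
$$|\langle y,S\rangle|\le\|y\|\|\nu\|+\sqrt{np}\log p=o(p).$$
The joint law of $(\nu,Y,y)$ is within $n^2/D\to0$ of its law under $N(0,a^2I_p)$ noise. Under that noise, $\nu$ given $(Y,y)$ is $N(bS,ba^2I_p)$ with $b\le E_0/(a^2p)$. On the event that $\|y\|^2\le2\sigma^2p$ and the last display holds, it follows that
$$\langle y,\nu\rangle=o(E_0)+O_P(\sqrt{E_0}).$$
So the averaged probability of (S.8) tends to zero, which proves the claim. ∎

## S2. Proofs for high-dimensional time series

We prove Theorems 4.2 and 4.3 together, taking $\Lambda=\varsigma_0=1$ for the first. Put $\sigma'=\sqrt\sigma$, and choose $\zeta\in(0,1/2)$ with $(1+2\zeta)/(1-\zeta)\le\sigma$. For a large constant $C_1$, let
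$$\tau=\lceil C_1\log(np\Lambda)\rceil,\qquad L=\lceil\tau/\zeta\rceil,\qquad m=L-\tau,\qquad B=\lfloor n/L\rfloor .$$
If $B<2$, then $\|\theta\|\le\sqrt{2L}\,V(\mu)$. In that case a constant procedure proves Theorem 4.2, and $\psi=0$ proves Theorem 4.3. So assume $B\ge2$.

**Reduction to independent blocks.** Split the first $BL$ times into blocks of length $L$, and let $K_b$ consist of the last $m$ times in block $b$. Define
$$\xi_b=m^{-1/2}\sum_{t\in K_b}X_t,\qquad\xi_b^*=E[\xi_b\mid e_t,\ t\text{ in block }b].$$
The $\xi_b^*$ are i.i.d. and centered. We need three bounds for a unit vector $u$.

First, the martingale projection of $u^TX_k$ at time $0$ has $L^q$ norm at most $\varsigma_0M\varrho^k$ (Wu, 2005). Burkholder's and Jensen's inequalities give $\|u^T\xi_b^*\|_q\le C\varsigma_0$.

Second, orthogonality of these projections gives $|\operatorname{Cov}(u^TX_0,u^TX_k)|\le C\varsigma_0^2\varrho^k$. Hence, by B.2,
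$$\operatorname{Var}(u^T\xi_b^*)\le\operatorname{Var}(u^T\xi_b)\le\varsigma_0^2(1+C/m)\le\varsigma_0^2(1+\zeta).$$

Third, the Efron–Stein inequality gives $\|u^T(X_t-E[X_t\mid e_{t-\tau},\dots,e_t])\|_2\le C\varsigma_0\varrho^\tau$. For $t\in K_b$ these innovations all belong to block $b$, so
$$E\sum_b\|\xi_b-\xi_b^*\|^2\le C\varsigma_0^2\,np\,\varrho^{2\tau}.$$

Now define
$$\tilde Y_b=(1+2\zeta)^{-1/2}\Big(m^{-1/2}\sum_{t\in K_b}Y_t+\sqrt\zeta\,\Lambda^{-1}Z_b'\Big).$$
By (S.1), replacing $\xi_b$ by $\xi_b^*$ changes the law of $\tilde Y$ by at most $C\Lambda^2\sqrt{np}\,\varrho^\tau\le1/n$. After this replacement the noise is i.i.d., with covariance $\preceq\varsigma_0^2I_p$ and directional $L^q$ norms at most $C\varsigma_0$.

The mean of $\tilde Y_b$ is $\nu_b=\sqrt{m/(1+2\zeta)}\,\bar\mu_b$, where $\bar\mu_b$ is the average of $\mu$ over $K_b$. The path $(\bar\mu_b)$ is an average of $m$ subsequences of $\mu$, so $V(\nu)\le\sqrt L\,V(\mu)$.

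**The Gaussian procedure on blocks.** For $y\in(\mathbb R^p)^B$, let $Jy$ be the path equal to $\sqrt{(1+2\zeta)/m}\,(y_b-\bar y)$ on block $b$ and to zero after time $BL$. Then
$$\sigma'^2JJ^T\preceq\sigma(1+2\zeta)(L/m)I\preceq\sigma^2I.$$
We can therefore define the invariant procedure
$$g'(y)=Eg\big(Jy+(\sigma^2I-\sigma'^2JJ^T)^{1/2}Z'\big).$$
It satisfies $Eg'(\nu+\sigma'Z)=Eg(\tilde\mu+\sigma Z)$. Here $\tilde\mu$ equals $\bar\mu_b$ on block $b$, and equals the average of the $\bar\mu_b$ after time $BL$.

The full blocks together contribute at most $LV(\mu)^2$ to $\|\tilde\mu-\mu\|^2$, and so does the remainder. By (S.1), for every $\mu$,
$$\operatorname{TV}\big(Eg'(\nu+\sigma'Z),\ Eg(\mu+\sigma Z)\big)\le\sqrt L\,V(\mu)/\sigma.\tag{S.9}$$

**Conclusion.** Apply Theorem 3.2 to $\tilde Y$, with $g'$, $\sigma'$, $B$ and $\sqrt L\,\varepsilon$ in place of $g$, $\sigma$, $n$ and $\varepsilon$. The total error is at most
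$$C(\sqrt L\,\varepsilon)^\gamma\log|A|+\sqrt L\,\varepsilon+1/n .$$
This proves Theorem 4.2, since the claim is trivial when $\sqrt L\,\varepsilon>1$.

For Theorem 4.3, apply the test (2.2), built from $g'$ and $\sigma'$, to $\tilde Y$. The map $\mu\mapsto\nu$ is linear, so (S.9) gives
$$\alpha_{g'}=\alpha_g,\qquad\beta_{g'}(\nu/\varsigma)\le\beta_g(\mu/\varsigma)+\sqrt L\,V(\mu)/\varsigma .$$
We may assume $\sqrt L\,V(\mu)/\varsigma\le1$. Theorem 3.4 and $1/B\le2L/n$ now give the result. ∎
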